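\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Multiplicative Functions with Thin Support]{Multiplicative Functions with Thin Support: the Sharp Form of Hal\'asz's Inequality, and Maass Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip6pt
\maketitle

\section{Introduction}

The Hecke eigenvalues $a_n$ of a Maass cusp form for $SL(2,\mathbb Z)$ are generated by an Euler product
\[
\sum_{n=1}^\infty a_nn^{-s}=\prod_p\left(1-a_pp^{-s}+p^{-2s}\right)^{-1},\quad \Re s>1.
\]
They are real, and their sign is a multiplicative function of $n$. For Ramanujan's $\tau$-function, their holomorphic model, Serre \cite{Serre} showed that a positive proportion of the values are nonzero. Nothing so strong is known for Maass forms. To decide whether the two signs are equally frequent one therefore needs a mean-value estimate for multiplicative functions that may vanish on many primes.

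For a multiplicative function $g$ and $x\ge2$ set
\[
M(x)=\sum_{n\le x}g(n),\qquad P(x)=\prod_{p\le x}\left(1+\frac{|g(p)|}p\right),\qquad R=\frac{|M(x)|\log x}{xP(x)}.
\]
Under mild conditions $R\ll1$, and this bound uses no cancellation. Cancellation is governed by
\[
\lambda=\min_{|t|\le T}\sum_{Y<p\le x}\frac{|g(p)|-\Re g(p)p^{it}}p,\qquad 3/2\le Y\le x,\quad T\ge1.
\]
Suppose that $|g(p)|\le\beta$, that $g$ is not too large on the higher prime-powers, and that the density hypothesis
\begin{equation}\label{D}\tag{D}
\sum_{w<p\le x}\frac{|g(p)|-c}p\ge-c_1,\qquad Y\le w\le x,
\end{equation}
holds with a positive $c$. The main theorem of Elliott and Kish \cite[Theorem 2]{EK} then gives
\[
R\ll_{\beta,c,c_1}\exp\left(-\frac{c\lambda}{c+\beta}\right)+T^{-1/2}.
\]
They deduced that the proportion of negative terms amongst the nonzero $a_n$, $n\le x$, is $1/2+O((\log x)^{-1/24000})$.

For functions of modulus one, the method of Hal\'asz \cite{Hal}, as refined by Montgomery \cite{Mon} and Tenenbaum \cite[III.4]{TenBook}, saves a factor $(1+\lambda)e^{-\lambda}$, and this is best possible. In that setting Granville and Soundararajan \cite{GS} obtained $T^{-1}$ in place of $T^{-1/2}$. More general functions have been treated by Elliott \cite{Ell}, Mangerel \cite{Man1,Man2}, Tenenbaum \cite{Ten}, and Granville, Harper and Soundararajan \cite{GHS}. Closest to the present paper is the work of Matom\"aki and Radziwi\l\l\ \cite[\S5]{MR}. For functions with values in the unit disc that satisfy a density hypothesis on subintervals, they obtain a bound whose principal term has the shape $c^{-1}\lambda e^{-\lambda}$. Thus the dependence upon $\lambda$ is essentially known when $c$ is fixed. Without a density hypothesis, a direct estimation of the integral in the Hal\'asz--Montgomery method loses a factor $\log\log x$.

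The result that one would most like is
\[
R\ll(1+\lambda)e^{-\lambda}+T^{-1}\qquad\text{with no hypothesis \eqref{D}}.
\]
We show that this is false, and determine by how much. Let $L=1+\log(\log x/\log Y)$, and allow $c=0$, when \eqref{D} is vacuous and $1/c=\infty$. In \S2 we prove that, uniformly for $0\le c\le1$,
\begin{equation}\label{main}
R\ll(1+\lambda)e^{-\lambda}\min\left(\frac1c,\frac L{1+\lambda}\right)^{1/2}+\frac1T .
\end{equation}
In \S3 we construct functions that attain this bound. It follows that the least factor by which $(1+\lambda)e^{-\lambda}$ must be multiplied has the exact order
\[
\min\left(\frac1c,\frac L{\log2L}\right)^{1/2}.
\]
The correct dependence upon the density is therefore $c^{-1/2}$. With no density hypothesis, and $Y=3/2$, the correct factor is
\[
\left(\frac{\log\log x}{\log\log\log x}\right)^{1/2}.
\]
Moreover, there may then be no cancellation at all although $\lambda\gg\log\log\log x$.

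In \S4 we return to Maass forms, and raise the exponent $1/24000$ to $2/3-o(1)$.

\section{Multiplicative Functions}

Throughout this section $g$ is a complex-valued multiplicative function that, for constants $B>0$ and $0<\delta<1$, satisfies
\begin{gather}
\sum_{y<p\le y+h}|g(p)|\log p\le Bh,\qquad y\ge1,\quad h\ge y^{1-\delta},\label{A}\\
\sum_p\sum_{k\ge2}|g(p^k)|p^{-k}\log p^k\le B.\label{B}
\end{gather}
Implied constants may depend upon $B$ and $\delta$.

By the Brun--Titchmarsh inequality, \eqref{A} holds with $\delta=1/2$ whenever $g(p)$ is bounded. It is also, up to the value of $B$, one of the four conditions under which unbounded $g(p)$ are admitted in \cite[Theorem 5]{EK}. Condition \eqref{B} is weaker than its counterpart in \cite{EK}, where the logarithm carries the exponent $1+c\beta/(c+\beta)$. Theorem \ref{T2} below thus contains both Theorem 2 and Theorem 5 of that paper.

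For $3/2\le w\le x$ define
\[
E(w)=\sum_{w<p\le x}\frac{|g(p)|}p,\qquad L(w)=1+\log\frac{\log x}{\log w},
\]
so that $L=L(Y)$. The basic inequality requires no lower bound on $|g(p)|$.

\begin{theorem}\label{T1}
Uniformly for $x\ge2$, $T\ge1$, and $Y,w$ in $[3/2,x]$,
\[
R\ll e^{-\lambda}\bigl(E(w)L(w)\bigr)^{1/2}+e^{-E(w)}+T^{-1}.
\]
\end{theorem}

\begin{theorem}\label{T2}
If, further, \eqref{D} holds with $0\le c\le1$, then \eqref{main} holds with an implied constant that depends at most upon $B$, $\delta$ and $c_1$.
\end{theorem}

\emph{Remark}. The case $w=x$ of Theorem \ref{T1} is the bound $R\ll1$.

From \eqref{A} and partial summation, for $y\ge1$,
\begin{equation}\label{cheb}
\sum_{p\le y}|g(p)|\log p\ll y,\quad \sum_{p\le y}\frac{|g(p)|\log p}p\ll\log3y,\quad \sum_{p>y}\frac{|g(p)|}{p\log p}\ll\frac1{\log3y}.
\end{equation}
Moreover $|g(p)|\log p\le Bp^{1-\delta}$. Hence $\sum_p(|g(p)|p^{-1}\log p)^2\ll1$ and $P(y)\asymp\exp(\sum_{p\le y}|g(p)|/p)$. Define
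\[
H(y)=\max_{|t|\le T}\exp\Bigl(\Re\sum_{p\le y}g(p)p^{-1-it}\Bigr),
\]
and note that $H(x)\ll P(x)e^{-\lambda}$.

\begin{lemma}\label{mono}
$H(y)\ll H(x)$ uniformly for $1\le y\le x$. Moreover, $\lambda\le E(Y)+O(1)$.
\end{lemma}

\noindent\emph{Proof}. Let $\alpha=1/\log3y<1$ and $|t|\le T$. One of the intervals $[t-\alpha,t]$, $[t,t+\alpha]$ lies in $[-T,T]$. The mean of $p^{-i\tau}$ over $\tau$ in that interval is $p^{-it}+O(\alpha\log p)$, and is also $O(1/(\alpha\log p))$. Use the first estimate for $p\le y$ and the second for $p>y$. By \eqref{cheb} the mean of $\sum_{p\le x}g(p)p^{-1-i\tau}$ is $\sum_{p\le y}g(p)p^{-1-it}+O(1)$, which gives the first assertion. Applied with $y=1$, and with $g(p)$ replaced by zero for $p\le Y$, it gives $e^{E(Y)-\lambda}\gg1$. \qed

The use of a triple convolution, two of whose factors are supported on primes and estimated in mean square, is due to Granville, Harper and Soundararajan \cite{GHS}. The following version retains the mass of one of the prime factors.

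\begin{lemma}\label{triple}
Let $3/2\le z\le x$, $\sigma=1-(5\log z)^{-1}$ and $1\le V\le z^\delta$. Let
\[
A_1(s)=\sum_{z<p\le x}\xi_pp^{-s},\qquad A_2(s)=\sum_{z<q\le z^2}\omega_qq^{-s}
\]
be sums over primes, with $|\xi_p|\le|g(p)|$ and $|\omega_q|\le|g(q)|$, and put $\varepsilon=\sum|\omega_q|/q$. Let $F(s)=\sum f(n)n^{-s}$ converge absolutely at $\sigma$. Then
\[
\sum_{pqn\le x}\xi_p\omega_qf(n)\ll\frac x{\log x}\left(\varepsilon^{1/2}\max_{|t|\le V}|F(\sigma+it)|+\frac\varepsilon V\sum_{n=1}^\infty\frac{|f(n)|}{n^\sigma}\right).
\]
\end{lemma}

\noindent\emph{Proof}. Write $s=\sigma+it$ and $\alpha=1-\sigma<1/2$. Since $V\le z^\delta$, \eqref{A} gives
\begin{equation}\label{short}
\sum_{\substack{p>z\\|\log p-v|\le1/V}}|g(p)|p^{-\sigma}\ll\frac{e^{\alpha v}}{Vv},\qquad v\ge\log z.
\end{equation}
On this range $\alpha v\ge1/5$, so that $e^{\alpha v}/v$ and $e^{\alpha v}/v^2$ lie within constant factors of increasing functions.

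The function $(\sin(t/2V)/(t/2V))^2$ exceeds $1/2$ on $[-V,V]$. Its Fourier transform is $O(V)$ and vanishes outside $[-1/V,1/V]$. Insert this weight, expand the square, and apply \eqref{short} with $v=\log p$:
\[
\int_{-V}^V|A_1(s)|^2dt\ll\sum_{z<p\le x}\frac{|\xi_p|p^{2\alpha}}{p\log p}\ll\frac{x^\alpha}{(\log x)^2}\sum_{p\le x}\frac{|g(p)|\log p}{p^{1-\alpha}}\ll\frac{x^{2\alpha}}{\alpha(\log x)^2}.
\]
Likewise $\int_{-V}^V|A_2(s)|^2dt\ll\alpha\varepsilon$, and so
\begin{equation}\label{CS}
\int_{-V}^V|A_1(s)A_2(s)|\,dt\ll\varepsilon^{1/2}\frac{x^\alpha}{\log x}.
\end{equation}

Fix a smooth function $\phi$, supported on $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. For real $u$,
\begin{equation}\label{perron}
1_{u\ge0}\,e^{-\sigma u}=\frac1{2\pi}\int_{-V}^V\phi(t/V)\frac{e^{itu}}s\,dt+O\bigl((1+V|u|)^{-2}\bigr).
\end{equation}
Indeed, the main term is the convolution of the left side with a kernel of bounded $L^1$ norm, so the error is bounded. For $u\ne0$ Perron's formula shows the error to be $(2\pi)^{-1}\int(1-\phi(t/V))s^{-1}e^{itu}dt$, and two integrations by parts give $O((Vu)^{-2})$.

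Multiply \eqref{perron} by $e^{\sigma u}\xi_p\omega_qf(n)$, with $u=\log(x/pqn)$, and sum. The main term is $(2\pi)^{-1}\int\phi(t/V)A_1(s)A_2(s)F(s)x^ss^{-1}dt$, which is acceptable by \eqref{CS}. For each $q$ and $n$, \eqref{short} shows that
\[
\sum_{z<p\le x}|\xi_p|p^{-\sigma}\bigl(1+V|\log(x/pqn)|\bigr)^{-2}\ll\frac{x^\alpha}{V\log x}.
\]
Since $\sum|\omega_q|q^{-\sigma}\ll\varepsilon$, the error terms are also acceptable. \qed

\noindent\emph{Proof of Theorem \ref{T1}}. It suffices to prove that
\begin{equation}\label{goal}
M(x)\ll\frac{x}{\log x}\,\mathcal B,\qquad \mathcal B=H(x)\bigl(E(w)L(w)\bigr)^{1/2}+P(w)+\frac{P(x)}T.
\end{equation}
As in \cite{EK}, we first take $g$ to be exponentially multiplicative, $g(p^k)=g(p)^k/k!$. For $n\le x$, $g(n)$ is then the coefficient of $n^{-s}$ in $e^G$, where $G=\sum_{p\le x}g(p)p^{-s}$.

Let $z_j=\min(w^{2^j},x)$, and let $J$ be the least index with $z_J=x$. Then $J\ll L(w)$. Set
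\[
G_j=\sum_{p\le z_j}g(p)p^{-s},\qquad G_{j,\theta}=G_{j-1}+\theta(G_j-G_{j-1}),\qquad \varepsilon_j=\sum_{z_{j-1}<p\le z_j}\frac{|g(p)|}p.
\]
Differentiate $(1+G-G_{j,\theta})e^{G_{j,\theta}}$ with respect to $\theta$, integrate over $[0,1]$, and sum over $j$. We obtain an identity between Dirichlet series:
\begin{equation}\label{ident}
e^G=(1+G-G_0)e^{G_0}+\sum_{j=1}^J\int_0^1(G-G_{j,\theta})(G_j-G_{j-1})e^{G_{j,\theta}}\,d\theta.
\end{equation}
We sum the coefficients of each term over $n\le x$.

For the first term, let $f(n)$ be the coefficients of $\exp(\sum_{p\le w}|g(p)|p^{-s})$. Then $f(n)\log n=\sum_{pm=n,\,p\le w}f(m)|g(p)|\log p$. By \eqref{cheb}, $\sum f(n)n^{-1}\log n\ll P(w)\log w$, and
\[
\log x\sum_{n\le x}f(n)\le\sum_{n\le x}f(n)\Bigl(\log n+\frac xn\Bigr)\ll x\sum_{m}\frac{f(m)}m\ll xP(w).
\]
If $x/n>w$ then $\log x/\log(x/n)\le1+\log n/\log w$, so that
\[
\sum_nf(n)\sum_{w<p\le x/n}|g(p)|\ll\frac x{\log x}\sum_n\frac{f(n)}n\Bigl(1+\frac{\log n}{\log w}\Bigr)\ll\frac{xP(w)}{\log x}.
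\]
The first term of \eqref{ident} therefore contributes $O(xP(w)/\log x)$.

To the $j$-th integrand apply Lemma \ref{triple}, with $z=z_{j-1}$, $V=\min(T,z^\delta)$ and $F=e^{G_{j,\theta}}$. By \eqref{cheb},
\[
\sum_{p\le z}|g(p)|(p^{-\sigma}-p^{-1})+\sum_{z<p\le z^2}|g(p)|p^{-\sigma}\ll1.
\]
Hence the last sum in that lemma is $O(P(z))$, and for $|t|\le V$ Lemma \ref{mono} gives $F(\sigma+it)\ll H(z)\ll H(x)$. The terms with $j\ge1$ contribute
\[
\ll\frac x{\log x}\sum_{j=1}^J\Bigl(\varepsilon_j^{1/2}H(x)+\varepsilon_jP(z_{j-1})\bigl(T^{-1}+z_{j-1}^{-\delta}\bigr)\Bigr).
\]
Here $\sum\varepsilon_j^{1/2}\le(JE(w))^{1/2}$, and $\varepsilon_jP(z_{j-1})\le P(z_j)-P(z_{j-1})$. Since $P(z_j)\ll(\log3z_{j-1})^{O(1)}$, we also have $\sum P(z_j)z_{j-1}^{-\delta}\ll1$. This proves \eqref{goal} for exponentially multiplicative functions.

In general write $g=g_1*g_2$, where $g_1$ is exponentially multiplicative and $g_1(p)=g(p)$. Apply the case just proved with $y$ and $\min(w,y)$ in place of $x$ and $w$. In view of Lemma \ref{mono},
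\[
\sum_{n\le y}g_1(n)\ll\frac{y\mathcal B}{\log2y},\qquad1\le y\le x,
\]
the range $y<2$ being trivial. The norm $\|\sum f(n)n^{-s}\|=\sum|f(n)|(1+\log n)/n$ is submultiplicative. The Euler factor of $g_2$ at $p$ is $(1+Z+Z')e^{-Z}$, where $Z=g(p)p^{-s}$ and $Z'=\sum_{k\ge2}g(p^k)p^{-ks}$. Its norm is $1+O(\|Z\|^2+\|Z'\|)$. By \eqref{B} and the estimate following \eqref{cheb}, the product of these norms is bounded. Hence
\[
M(x)\ll\sum_{d\le x}|g_2(d)|\frac{x\mathcal B}{d\log(2x/d)}\ll\frac{x\mathcal B}{\log x}\sum_d\frac{|g_2(d)|(1+\log d)}d\ll\frac{x\mathcal B}{\log x},
\]
as required. \qed

\noindent\emph{Proof of Theorem \ref{T2}}. The function $E(w)$ has bounded jumps and $E(x)=0$. By Lemma \ref{mono} there is a $w$ in $[Y,x]$ with $E(w)=\lambda+O(1)$. For it $L(w)\le L$, whilst \eqref{D} and Mertens' theorem give $cL(w)\le E(w)+c_1+O(1)\ll1+\lambda$. Now apply Theorem \ref{T1}. \qed

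\section{Extremal Functions}

In this section implied constants are absolute unless otherwise stated. Set
\[
N=\min(1/c,L).
\]
Let $\Phi$ be the supremum of $R$ over the completely multiplicative functions, with values in the unit disc, that satisfy \eqref{D} with $c_1=1$ and have $\lambda\ge\Lambda$.

\begin{theorem}\label{T3}
There is an absolute constant $C$ for which the following hold, uniformly for
\[
3/2\le Y\le x,\qquad0\le c\le1,\qquad1\le T\le\exp\bigl((\log x)^{1/5}\bigr),\qquad1\le\Lambda\le L/C.
\]
\begin{enumerate}
\item[(i)] If $\Lambda\ge C\log2N$, then
\[
\Phi\asymp\Lambda e^{-\Lambda}\min\left(\frac1c,\frac L\Lambda\right)^{1/2}+\frac1T.
\]
\item[(ii)] If $\Lambda\le C^{-1}\log N$, then $\Phi\asymp1$.
\end{enumerate}
Apart from the term $1/T$, the lower bounds are attained by functions with values in $\{0,1,-1\}$.
\end{theorem}

\begin{theorem}\label{T4}
Let $K=\min(1/c,L/\log2L)^{1/2}$. Under the hypotheses of Theorem \ref{T2}, and with the same uniformity,
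\[
R\ll K(1+\lambda)e^{-\lambda}+T^{-1}.
\]
Conversely, let $L$ exceed a suitable absolute constant, $0\le c\le1$ and $T=\log x$. Then some completely multiplicative $g$ with values in $\{0,1,-1\}$ satisfies \eqref{D} with $c_1=1$, and has
\[
R\gg K\bigl((1+\lambda)e^{-\lambda}+T^{-1}\bigr).
\]
\end{theorem}

We shall let $g(p)$ imitate a periodic function of $\log p$ with a very long period. This transfers the problem to the circle, where we need a measure whose exponential has a total variation much larger than its Fourier transform. That such measures exist is related to the phenomenon of Wiener and Pitt, cf.\ Rudin \cite[Chapters 5 and 6]{Rud}. Here we require the best relation between that excess and the size of the support. The final choice of $g$ on the primes above $x^{1/2}$ follows the examples of Montgomery \cite{Mon} and of Granville and Soundararajan \cite{GS}.

For a finite complex measure $\mu$ on $[0,\infty)$, let $\|\mu\|$ be its total variation, $[\mu]=\sup_v|\mu([0,v])|$, and $\exp\mu=\sum_{k\ge0}\mu^{*k}/k!$. From
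\[
\exp\mu-\exp\mu'=(\mu-\mu')*\int_0^1\exp(\theta\mu+(1-\theta)\mu')\,d\theta
\]
we see that
\begin{equation}\label{compare}
[\exp\mu-\exp\mu']\le[\mu-\mu']\,e^{\max(\|\mu\|,\|\mu'\|)}.
\end{equation}
Suppose that $d\mu=\chi(v)\,dv/v$, with $\chi$ bounded and zero near the origin. Then $\exp\mu$ consists of a unit mass at $0$ and a density $f$. Since multiplication by $v$ is a derivation for convolution,
\begin{equation}\label{deriv}
vf(v)=\int\chi(v-r)\,d(\exp\mu)(r).
\end{equation}

\begin{lemma}\label{buch}
Let $|z|\le1/4$, and let $\varrho_z(r)$ be the mass given to $[0,r]$ by the exponential of the measure $z\,dv/v$ on $v>1$. Then $\varrho_z(r)=r^z(1+O(|z|^2))$ for $r\ge1$.
\end{lemma}

\noindent\emph{Proof}. We have $\varrho_z=1$ on $[0,1]$. For $r>1$ only the restriction of the measure to $(1,r]$ is involved, so $|\varrho_z(r)|\le r^{|z|}$. By \eqref{deriv}, $r\varrho_z'(r)=z\varrho_z(r-1)$. Thus $|\varrho_z(r)-\varrho_z(r-1)|\le2|z|r^{|z|-1}$ and
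\[
\bigl|(r^{-z}\varrho_z(r))'\bigr|=\bigl|zr^{-z-1}(\varrho_z(r-1)-\varrho_z(r))\bigr|\le2|z|^2r^{-3/2}.
\]
Integrate from $1$. \qed

Write $e(\theta)=e^{2\pi i\theta}$. To a smooth real function $b(\theta)=\sum_nz_ne(n\theta)$ on $\mathbb R/\mathbb Z$ attach
\[
\kappa=\|b\|_1,\qquad\eta=\sup_n\Re z_n\ge0,\qquad\Omega=\sum_n(1+|n|)|z_n|,
\]
and the functions
\[
b_u(\theta)=\sum_nz_ne^{uz_n}e(n\theta)=\sum_{r\ge0}\frac{u^r}{r!}\,b^{*(r+1)}(\theta),\qquad u\ge0.
\]

\begin{lemma}\label{transfer}
Let $x,Y,c,T$ be as in Theorem \ref{T3}, and let $U$ exceed a suitable absolute constant. Suppose that
\[
|b|\le1,\qquad0<\kappa\le1/10,\qquad\Omega\le\kappa^2e^{U/4},\qquad3U\le\ell\le L/3.
\]
Put $A=c\ell+U\int_0^1\max(|b(\theta)|-c,0)\,d\theta$. Then there is a completely multiplicative $g$ with values in $\{0,1,-1\}$ that satisfies \eqref{D} with $c_1=1$, and for which
\[
\lambda\ge A-\eta U-O(1),\qquad\int_{2U/3}^U\|b_u\|_1\,du\ll e^AR+\kappa^2Ue^{\eta U}.
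\]
\end{lemma}

\noindent\emph{Proof}. Set
\[
X=\tfrac12\log x,\qquad W=Xe^{-U},\qquad\Pi=Xe^{-2U},\qquad\log y=Xe^{-\ell}.
\]
Since $L$ is large and $L\le\log\log x+2$, we have $y\ge Y$ and $\log y\ge(\log x)^{1/2}$. Since $\kappa\le\Omega$, we have $\kappa^2\ge e^{-U/2}$. Let $\chi(v)=b(v/\Pi)$ on $(W,X]$ and $\chi(v)=0$ elsewhere. Its total variation is $\ll1+\Omega e^{2U}\ll\log x$.

Let $g(p)=1$ for $p\le y$ and for $p>x$. On the primes in $(x^{1/2},x]$, $g$ will take values $\pm1$, to be chosen last. For $y<p\le x^{1/2}$ put $r_p=\max(c,|\chi(\log p)|)$, and give to the values $1,-1,0$ the respective weights
\[
\tfrac12(r_p+\chi(\log p)),\qquad\tfrac12(r_p-\chi(\log p)),\qquad1-r_p.
\]
Keep a balance for each of the three values, initially zero. At each successive prime add the weights to the balances, let $g(p)$ be a value with greatest balance, and subtract $1$ from that balance. After each step the balances sum to zero and exceed $-1$, so they are bounded. Hence $g(p)-\chi(\log p)$ and $|g(p)|-r_p$ have bounded partial sums. In particular $\sum(|g(p)|-r_p)/p\ll1/y$ over any subinterval of $(y,x^{1/2}]$, and \eqref{D} holds with $c_1=1$.

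Let $d\mu=\chi(v)\,dv/v$. Let $\mu'$ have mass $g(p)^k/(kp^k)$ at $k\log p$, for $y<p\le x^{1/2}$ and $k\ge1$. The prime number theorem with its classical error term, and partial summation, give
\begin{equation}\label{pnt}
[\mu'-\mu]\ll\Delta,\qquad\Delta=\exp\bigl(-(\log x)^{2/9}\bigr).
\end{equation}
Also, if $h$ has period $1$ and $|h|\le1$, an integration by parts gives
\begin{equation}\label{per}
\int_W^vh(r/\Pi)\frac{dr}r=\log\frac vW\int_0^1h(\theta)\,d\theta+O(e^{-U}),\qquad v\ge W.
\end{equation}
In particular $\|\mu\|=\kappa U+O(1)$. The same arguments applied to $r_p$ show that
\begin{equation}\label{mass}
\sum_{y<p\le x}\frac{|g(p)|}p=A+O(1),\qquad P(x)\asymp e^A\log y.
\end{equation}

We first estimate $\lambda$. For $|t|\le T$, since $\Delta TX\ll1$, \eqref{pnt} gives
\[
\sum_{y<p\le x}g(p)p^{-1+it}=\sum_nz_n\int_W^Xe^{i\tau_nv}\frac{dv}v+O(1),\qquad\tau_n=t+\frac{2\pi n}\Pi.
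\]
The terms with $|\tau_n|\ge\pi/\Pi$ contribute $O(\Omega\Pi/W)=O(1)$. At most one term remains. Splitting its integral at $v=1/|\tau_n|$ shows that integral to lie within $O(1)$ of a number in $[0,U]$. The real part of the whole is thus at most $\eta U+O(1)$. The primes in $(Y,y]$ make a nonnegative contribution to the sum defining $\lambda$, so \eqref{mass} gives the first assertion.

We next evaluate the density $f$ of $\exp\mu$. Let $v=We^u$, with $U/2\le u\le U$. Multiplication by a character commutes with convolution, so by \eqref{deriv}
\[
vf(v)=\sum_nz_ne(nv/\Pi)\,(\exp\mu_n)([0,v-W]),\qquad d\mu_n(r)=e(-nr/\Pi)\,d\mu(r).
\]
Compare $\mu_n$ with the measure $z_n\,dr/r$ on $(W,X]$, by means of \eqref{per} and \eqref{compare}. Since $|z_n|\le\kappa\le1/10$, Lemma \ref{buch} gives
\begin{align*}
(\exp\mu_n)([0,v-W])&=\varrho_{z_n}(e^u-1)+O(e^{-9U/10})\\
&=e^{uz_n}\bigl(1+O(|z_n|^2)\bigr)+O(e^{-2U/5}).
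\end{align*}
Now $\sum|z_n|^3\le\kappa\|b\|_2^2\le\kappa^2$ and $\Omega e^{-2U/5}\le\kappa^2$. Hence
\[
vf(v)=F(v)+O(\varepsilon),\qquad F(v)=b_{\log(v/W)}(v/\Pi),\qquad\varepsilon=\kappa^2e^{\eta U}.
\]
For $0\le u\le U$,
\begin{equation}\label{lip}
|b_u(\theta)|+|\partial_ub_u(\theta)|+|\partial_\theta b_u(\theta)|\ll\Omega e^{U/10}\le\kappa^2e^{U/2}.
\end{equation}
Thus $F$ varies by $O(\kappa^2)$ over an interval of length $h_0=\Pi e^{-U/2}$, and
\begin{equation}\label{local}
vf(v-r)=F(v)+O(\varepsilon),\qquad0\le r\le h_0,\quad v\in I=[We^{2U/3},X).
\end{equation}
Everywhere $|f|\le e^{\|\mu\|}/W\ll e^{2U}/X$. Note that $h_0\ge e^{U/2}\log y$.

To restore the small primes, let $\psi(r)=e^{-r}\Psi(e^r,y)$, where $\Psi(\cdot,y)$ counts the integers with no prime factor above $y$. The integral of $\psi$ is $Q=\prod_{p\le y}(1-1/p)^{-1}\asymp\log y$, and its total variation is at most $2Q$. For $r\ge0$ we have $\psi(r)\ll\exp(-r/(2\log y))$, by \cite[Theorem III.5.1]{TenBook}. For $v\in I$, \eqref{compare} and \eqref{pnt} show that
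\begin{align*}
e^{-v}M(e^v)&=\int\psi(v-r)\,d(\exp\mu')(r)\\
&=\psi(v)+\int_0^\infty\psi(r)f(v-r)\,dr+O(Q\Delta\log x).
\end{align*}
The first and last terms, and the part of the integral with $r>h_0$, are $O(Qe^{-U}/v)$. Also $\int_0^{h_0}\psi=Q(1+O(e^{-U}))$. By \eqref{lip} and \eqref{local},
\begin{equation}\label{asym}
ve^{-v}M(e^v)=Q\bigl(F(v)+O(\varepsilon)\bigr),\qquad v\in I.
\end{equation}

Finally,
\[
M(x)=M_0+\sum_{x^{1/2}<p\le x}g(p)M(x/p),
\]
where $M_0$ and the $M(x/p)$ are real and involve only values of $g$ already chosen. Choose the remaining signs so that $|M(x)|\ge\sum|M(x/p)|$. Divide $I$ into intervals with lengths between $1/2$ and $1$. On each of them $F$ varies by $O(\kappa^2)$, and the primes for which $\log(x/p)$ lies in it have reciprocal sum $\asymp1/\log x$. So \eqref{asym} and \eqref{mass} give
\[
\int_I|F(v)|\frac{dv}v\ll\frac{|M(x)|\log x}{xQ}+\varepsilon U\ll e^AR+\varepsilon U.
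\]
Over a period of length $\Pi$, $u=\log(v/W)$ varies by at most $e^{-U}$. Dividing $I$ into periods and using \eqref{lip}, we find that the left side is $\int_{2U/3}^U\|b_u\|_1du+O(\kappa^2U)$. \qed

We shall make two choices of $b$, both at random. Fix a smooth even function $\varphi$, supported on $[-1,1]$, with $0\le\varphi\le1$ and integral $1$. Its Fourier transform $\widehat\varphi(\xi)=\int\varphi(\theta)e(-\xi\theta)d\theta$ is real, is at most $1$ in modulus, and is at least $1/2$ for $|\xi|\le1/6$. For large $D$ let $\varphi_D$ be the periodic extension of $\varphi(D\theta)$, $|\theta|\le1/2$. It has Fourier coefficients $D^{-1}\widehat\varphi(n/D)$, and its value of $\Omega$ is $O(D)$. Let $\theta_1,\dots,\theta_m$ be independent and uniformly distributed on $\mathbb R/\mathbb Z$.

\begin{lemma}\label{flat}
There are absolute constants $\kappa_0,C_0>0$ with the following property. If $0<\kappa\le\kappa_0$ and $\kappa U\ge C_0\log(1/\kappa)$, then there is a function $b$ with $|b|\le1$, $\|b\|_1=\kappa$, $\eta=0$, $\Omega\le\kappa^{-2}$ and
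\[
\int_{2U/3}^U\|b_u\|_1\,du\gg U\kappa^{1/2}.
\]
\end{lemma}

\noindent\emph{Proof}. Let $m=\lceil2\log\kappa/\log\rho\rceil$, where $\rho$ is the absolute constant in \eqref{osc} below, and let $D=2m/\kappa$. We take $C_0$ so large that $2U/3\ge D$. Put
\[
b(\theta)=\sum_{j=1}^m\bigl(\varphi_D(\theta-\theta_j)-\varphi_D(\theta+\theta_j)\bigr),\qquad z_n=-\frac{2i}D\,\widehat\varphi\Bigl(\frac nD\Bigr)\sum_{j=1}^m\sin2\pi n\theta_j.
\]
Then $\eta=0$, and $\Omega\ll mD$ gives $\Omega\le\kappa^{-2}$ for small $\kappa$. Outside an event $\mathcal E$ of probability $O(m^2/D)=O(m\kappa)$ the $2m$ summands have disjoint supports, so that $|b|\le1$ and $\|b\|_1=\kappa$.

Fix $u\ge D$. Let $J=\lfloor D/12\rfloor$ and $k_n=\max(0,1-|n-J|/J)$. The function
\[
d(\theta)=\sum_{0<n<2J}k_nz_ne^{uz_n}e(n\theta)
\]
is the convolution of $b_u$ with a modulated Fej\'er kernel, so $\|d\|_1\le\|b_u\|_1$. For these $n$ we have $|e^{uz_n}|=1$, $\mathbb E|z_n|^2\asymp m/D^2$ and $\mathbb E|z_n|^4\ll m^2/D^4$. In particular $\mathbb E\|d\|_2^2\asymp\kappa$.

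Expand $\mathbb E\|d\|_4^4$ as a sum over $n_1+n_2=n_3+n_4$. The terms with $\{n_1,n_2\}=\{n_3,n_4\}$ contribute $O(D^2\cdot m^2/D^4)=O(\kappa^2)$. In every other term the two sets are disjoint, and the product of the four exponentials is $\prod_je^{i\gamma(\theta_j)}$, where
\[
\gamma(\theta)=-\tau_1\sin2\pi n_1\theta-\tau_2\sin2\pi n_2\theta+\tau_3\sin2\pi n_3\theta+\tau_4\sin2\pi n_4\theta.
\]
Here $\tau\le\tau_i\le2\tau$, with $\tau=u/D\ge1$. We claim that, for an absolute constant $0<\rho<1$,
\begin{equation}\label{osc}
|\omega|\le\rho,\qquad\omega=\int_0^1e^{i\gamma(\theta)}d\theta.
\end{equation}
Let $n=\max n_i$ and $h=(16\pi\tau n)^{-1}$. Then $|\gamma(\theta+h)-\gamma(\theta)|\le1$ for all $\theta$. The coefficient of $\sin2\pi n\theta$ in $\gamma$ has modulus at least $\tau$, so by orthogonality
\[
\|\gamma(\cdot+h)-\gamma\|_2\ge\sqrt2\,\tau\sin\frac1{16\tau}\gg1.
\]
Consequently
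\[
1\ll\|e^{i\gamma(\cdot+h)}-e^{i\gamma}\|_2\le2\|e^{i\gamma}-\omega\|_2=2(1-|\omega|^2)^{1/2},
\]
which proves \eqref{osc}.

The product $z_{n_1}z_{n_2}\overline{z_{n_3}z_{n_4}}$ is a sum of $m^4$ terms, each of which is $O(D^{-4})$ and involves at most four of the $\theta_j$. By independence and \eqref{osc}, the $O(D^3)$ remaining quadruples contribute
\[
\ll D^{-1}m^4\rho^{m-4}\ll\kappa\rho^{m/2}\le\kappa^2.
\]
Thus $\mathbb E\|d\|_4^4\ll\kappa^2$, and by H\"older's inequality
\[
\mathbb E\|d\|_1\ge\bigl(\mathbb E\|d\|_2^2\bigr)^{3/2}\bigl(\mathbb E\|d\|_4^4\bigr)^{-1/2}\gg\kappa^{1/2}.
\]
By the Cauchy--Schwarz inequality, $\mathcal E$ contributes $O((m\kappa)^{1/2}\kappa^{1/2})$ to this expectation, which is negligible for small $\kappa$. Integrate over $2U/3\le u\le U$, and choose a point outside $\mathcal E$ at which the integral is at least its mean. \qed

\begin{lemma}\label{free}
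For each sufficiently large integer $k$, and with $D=e^{20k}$, there is a function $b$ with $|b|\le1$, $\kappa=200k/D$, $\eta\le\kappa/2$, $\Omega\le D^2$ and
\[
\|b_u\|_1\ge\tfrac12\kappa e^{\kappa u},\qquad0\le\kappa u\le k/4.
\]
\end{lemma}

\noindent\emph{Proof}. Let $m=200k$ and $b(\theta)=\sum_{j\le m}s_j\varphi_D(\theta-\theta_j)$, where the $s_j$ are further independent random signs. Then $\Omega\ll mD$, and
\[
\Re z_n=D^{-1}\widehat\varphi(n/D)\sum_js_j\cos2\pi n\theta_j.
\]
Only $O(D)$ integers $n$ have $|\widehat\varphi(n/D)|>1/2$. For each of them, by Hoeffding's inequality, the last sum exceeds $m/2$ in modulus with probability at most $2e^{-m/8}$. So $\eta\le m/(2D)$ with probability $1-O(e^{-5k})$.

There are $\binom{m+k}k\le(201e)^k\le e^{7k}$ multisets of at most $k$ indices. The sums of the $\theta_j$ over two distinct multisets have a uniformly distributed difference. So, with probability at least $1-4ke^{14k}/D$, all these sums are more than $2k/D$ apart. Choose a point at which both events occur.

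Then $|b|\le1$ and $\kappa=m/D$. In the expansions of $b^{*r}$, $1\le r\le k$, terms belonging to the same multiset are equal, and terms belonging to different multisets have disjoint supports. There is no cancellation amongst them, and so
\[
\|b_u\|_1\ge\kappa\sum_{r<k}\frac{(\kappa u)^r}{r!}-\kappa\sum_{r\ge k}\frac{(\kappa u)^r}{r!}\ge\kappa e^{\kappa u}\Bigl(1-\frac{2\kappa u}k\Bigr).
\]
This gives the lemma. \qed

\noindent\emph{Proof of Theorem \ref{T3}}. The upper bounds follow from Theorems \ref{T1} and \ref{T2}, since $(1+\lambda)e^{-\lambda}$ is decreasing. In what follows $C$ is chosen last, and large.

For (i), let $\Lambda'=\Lambda+C_1$, where $C_1$ bounds the term $O(1)$ in Lemma \ref{transfer}. Put
\[
c'=\max(c,4\Lambda'/L)\le1,\qquad\kappa=\kappa_0c',\qquad U=\Lambda'/(4c').
\]
Since $1/c'\le N$ and $\Lambda\ge C\log2N$, we have $\kappa U=\kappa_0\Lambda'/4\ge C_0\log(1/\kappa)$. Take $b$ from Lemma \ref{flat}; then $\Omega\le\kappa^{-2}\le\kappa^2e^{U/4}$. Apply Lemma \ref{transfer} with $c'$ in place of $c$, choosing $\ell$ so that $A=\Lambda'$. This is permissible, because $c'\ell\le A\le c'\ell+c'U$ gives $3U\le\ell\le4U\le L/4$. The resulting $g$ satisfies \eqref{D}, has $\lambda\ge\Lambda$, and
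\[
U\kappa^{1/2}\ll e^\Lambda R+\kappa^2U.
\]
With $\kappa_0$ fixed at a sufficiently small value the last term may be omitted. Then $R\gg\Lambda e^{-\Lambda}c'^{-1/2}$, and $1/c'\asymp\min(1/c,L/\Lambda)$.

For the term $1/T$ take $g(n)=n^{2iT}$. Then $M(x)=x^{1+2iT}/(1+2iT)+O(T\log x)$, so $R\asymp1/T$. With $\log y=e^{-L/3}\log x$, the prime number theorem gives $\sum_{y<p\le x}p^{-1+i\tau}\ll1$ for $T\le\tau\le3T$. Hence $\lambda\ge L/3-O(1)\ge\Lambda$.

For (ii), take $b$ from Lemma \ref{free} with $k=\lceil8\Lambda\rceil+C_2$, where $C_2$ is a large absolute integer. Let $U=k/(4\kappa)=D/800$ and $\ell=3U$. Since $1\le\Lambda\le C^{-1}\log N$, we have $D\le N/3$, so that $\ell\le L/3$ and $c\ell\le1$. Lemma \ref{transfer} applies, with $k/4\le A\le k/4+1$. It gives $\lambda\ge k/8-O(1)\ge\Lambda$ and
\[
e^{k/4}-e^{k/6}\ll e^{k/4}R+\kappa ke^{k/8}.
\]
Therefore $R\gg1$. \qed

\noindent\emph{Proof of Theorem \ref{T4}}. If $K^2=1/c$, or if $\lambda\ge\frac13\log L$, the upper bound follows from Theorem \ref{T2}. Otherwise $Ke^{-\lambda}\gg1$, and it follows from $R\ll1$. For the converse apply Theorem \ref{T3}(i) with $\Lambda=C\log2N$. Then $\min(1/c,L/\Lambda)\gg K^2$, whilst $(1+\lambda)e^{-\lambda}\ll\Lambda e^{-\Lambda}$ and $1/T\ll e^{-L}\le e^{-\Lambda}$. \qed

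\section{Automorphic Forms}

Let $a_n$ again be the Hecke eigenvalues of a Maass cusp form for $SL(2,\mathbb Z)$, and let $S(x)$ count the $n\le x$ with $a_n\ne0$. Elliott and Kish \cite[Theorem 7]{EK} obtained $S(x)\gg x(\log x)^{-1/2}$, together with the estimate for signs quoted in \S1. Sign changes were counted by Matom\"aki and Radziwi\l\l\ \cite{MRsign}. Recently J\"a\"asaari \cite{Jaa} treated short intervals and forms of higher rank; for $SL(2,\mathbb Z)$ his lower bounds also have the exponent $1/2$. Implied constants may now depend upon the form.

\begin{theorem}\label{T5}
For large $x$ we have $S(x)\gg x(\log x)^{-1/3}$ and, for either choice of sign,
\[
S(x)^{-1}\sum_{\substack{n\le x\\ \pm a_n>0}}1=\frac12+O\left(\frac{(\log\log x)^3}{(\log x)^{2/3}}\right).
\]
\end{theorem}

\emph{Remark}. Only a fixed value of $c$ is needed here. Much of the gain comes from the lower bound for $\lambda$, for which we use a classical minorant of Chebyshev, Markov and Stieltjes.

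For a polynomial $q$ let $\langle q\rangle=(2/\pi)\int_0^\pi q(2\cos\theta)\sin^2\theta\,d\theta$.

\begin{lemma}\label{moments}
There is a $c_2>0$ such that, for each polynomial $q$ of degree at most $8$,
\[
\sum_{p\le y}q(a_p)\log p=\langle q\rangle y+O_q\bigl(y\exp(-c_2\sqrt{\log y})\bigr).
\]
\end{lemma}

\noindent\emph{Proof}. Write $a_p=\alpha_p+\alpha_p^{-1}$, where $1\le|\alpha_p|\le p^{1/9}$ by \cite{KS2}. Define polynomials by $X_j(2\cos\theta)=\sin((j+1)\theta)/\sin\theta$. The symmetric powers of order at most $4$ are self-dual automorphic representations \cite{GJ,KS1,Kim}. At level one they are cuspidal by the criteria of \cite{GJ,KS2}, there being no nontrivial unramified character of finite order. The prime number theorem of Liu and Ye \cite{LY} for Rankin--Selberg products, applied to these representations, states that for $0\le i,j\le4$
\[
\sum_{p^k\le y}(X_iX_j)(\alpha_p^k+\alpha_p^{-k})\log p=1_{i=j}\,y+O\bigl(y\exp(-c_2\sqrt{\log y})\bigr).
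\]
Since $|\alpha_p|^8\ll1+X_4(a_p)^2$, the case $i=j=4$ shows that $\sum|\alpha_p|^8p^{-s}\log p$ converges for $s>1$. With $\sigma=19/20$, the terms with $k\ge2$ therefore contribute
\[
\ll y^\sigma\sum_p\sum_{k\ge2}\bigl(|\alpha_p|^8p^{-\sigma}\bigr)^k\log p\ll y^\sigma\sum_p|\alpha_p|^8p^{8/9-2\sigma}\log p\ll y^\sigma.
\]
The products $X_iX_j$ span the polynomials of degree at most $8$, and $\langle X_iX_j\rangle=1_{i=j}$. \qed

\begin{lemma}\label{minor}
There is a real polynomial $q$ of degree at most $8$ for which $\langle q\rangle=1/3$ and $q(a)\le1_{a<0}$ on the real line.
\end{lemma}

\noindent\emph{Proof}. Determine $q$ by the nine conditions
\[
q(-\sqrt3)=q(-1)=1,\qquad q(0)=q(1)=q(\sqrt3)=0,\qquad q'(\pm1)=q'(\pm\sqrt3)=0.
\]
By Rolle's theorem $q'$ also vanishes in each of $(-\sqrt3,-1)$, $(0,1)$ and $(1,\sqrt3)$. These seven zeros are thus simple, and there are no others. As $q(-1)>q(0)$, the local maxima of $q$ are exactly $\pm1$ and $\pm\sqrt3$, and $q(a)\to-\infty$ as $|a|\to\infty$. This gives the inequality. The trigonometric polynomial $2q(2\cos\theta)\sin^2\theta$ has degree less than $12$, so its mean may be computed at the multiples of $\pi/6$:
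\[
\langle q\rangle=\frac13\sum_{j=1}^5q\Bigl(2\cos\frac{\pi j}6\Bigr)\sin^2\frac{\pi j}6=\frac13\Bigl(\frac14+\frac34\Bigr).
\]
Thus $\langle q\rangle=1/3$. \qed

\noindent\emph{Proof of Theorem \ref{T5}}. Let $g(n)=\operatorname{sgn}a_n$. Since $|g(p)|\ge q(a_p)+q(-a_p)$, Lemma \ref{moments} gives \eqref{D} with $c=2/3$. It also gives $P(x)\gg(\log x)^{2/3}$, and $\sum_{p\le y}|g(p)|\log p\gg y$ for large $y$. For a multiplicative function with values in $[0,1]$, the last condition implies $\sum_{n\le x}|g(n)|\gg xP(x)/\log x$, by \cite[Lemma 21]{EK}. This proves the bound for $S(x)$, and shows that $M(x)/S(x)\ll R$.

For real $\theta$,
\begin{align*}
|g(p)|-g(p)\cos\theta&=(1+\cos\theta)1_{a_p<0}+(1-\cos\theta)1_{a_p>0}\\
&\ge q(a_p)+q(-a_p)+\bigl(q(a_p)-q(-a_p)\bigr)\cos\theta.
\end{align*}
Take $T=\log x$ and $\log Y=(\log\log x)^3$. By Lemma \ref{moments} and partial summation, uniformly for $|t|\le T$,
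\[
\sum_{Y<p\le x}\bigl(q(a_p)-q(-a_p)\bigr)p^{-1+it}\ll T\exp(-c_2\sqrt{\log Y})\ll1.
\]
With $\theta=t\log p$ we obtain $\lambda\ge\frac23\log\log x-2\log\log\log x-O(1)$. Theorem \ref{T2} now gives $R\ll(\log x)^{-2/3}(\log\log x)^3$. The number of $n\le x$ with $\pm a_n>0$ is $(S(x)\pm M(x))/2$, and the theorem follows. \qed

\emph{Closing comments}. Theorem \ref{T4} determines the order of the best factor in Hal\'asz's inequality for every density. Theorem \ref{T3} addresses the finer question in which $\lambda$ is also prescribed, and leaves the window $C^{-1}\log N<\Lambda<C\log2N$. We have not determined the order of $\Phi$ there. An upper bound is available: if $\lambda_0=\lambda-\frac12\log N\ge0$, then the choice $E(w)=\lambda_0+O(1)$ in Theorem \ref{T1} gives, under \eqref{D},
\[
R\ll(1+\lambda_0)e^{-\lambda_0}+T^{-1}.
\]
The point at which cancellation must begin therefore lies between $C^{-1}\log N$ and $\frac12\log N+O(1)$. Its exact position remains open.

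\end{document}
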